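# On two-sided Azéma–Yor processes and the joint law of the minimum, maximum and terminal value of a continuous martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all possible joint laws of the minimum, the maximum and the terminal value of a convergent continuous local martingale with a given initial law. We also identify those which come from uniformly integrable martingales. Rogers settled the corresponding question for the maximum and the terminal value in 1993. With the minimum included, an answer was available only for simple random walk, and only with the direction of the final excursion as a fourth variable. Our criterion asks that two explicit exit probabilities be monotone and that, given the two extrema, the terminal value satisfy one lower bound on its average value at risk.

The conditions come from a two-sided version of the Azéma–Yor processes. We also solve the four-variable problem and the problem with several maturities. Among martingales with given exit probabilities, we find the smallest terminal law in the convex order; given the extrema, it has at most two atoms. Finally, we give explicit stopping rules for laws with a density and for laws of two-point type.

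*MSC:* 60G44, 60G40, 60J65. *Keywords:* Azéma–Yor process, running extrema, average value at risk, convex order, Skorokhod embedding problem.

## 1. Introduction

In [14] Rogers described every possible joint law of the maximum and the terminal value of a martingale. For a convergent continuous local martingale $X$ started at zero, with running maximum $S$, the answer is one inequality between measures on $(0,\infty)$:
$$\mathbb E[S_\infty-X_\infty;\ S_\infty\in db]\le \mathbb P(S_\infty>b)\,db. \tag{1.1}$$
This theorem and the related work of Vallois [16] belong to a line of research running through Blackwell and Dubins [5], Azéma and Yor [2], and Kertz and Rösler [11]. Behind (1.1) stand the Azéma–Yor martingales. Carraro, El Karoui and Obłój [6] studied them systematically, linked them to the average value at risk, and proved their optimality in the concave order when the maximum has to dominate a given law.

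Much less is known once the running minimum $I$ is added. Perkins [12] found a martingale which makes both extrema as small as possible for a given terminal law. Cox and Obłój [7, 8], motivated by double barrier options, obtained sharp bounds on the probabilities of crossing, or not crossing, two given levels. Duembgen and Rogers [10] set out to characterize the law of $(I_\infty,S_\infty,X_\infty)$ for continuous martingales, together with the *signature*, which records the direction of the final excursion. They solved the discrete analogue, for a stopped simple symmetric random walk. To our knowledge the problem for continuous martingales has remained open, both with and without the signature. In this paper we solve both versions, for any initial law and with no regularity assumption on the target law.

We begin in Section 2 by adapting the Azéma–Yor processes of [6] to two extrema. They describe the motion away from the last visited extremum, and they yield the occupation measure of $(I,S,X)$ in closed form. The formula involves two exit probabilities. As in [10], it is essential that these can be computed from the terminal law of the triple.

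Section 3 contains the characterizations. We use Rost's principle [15] that a Markov process can be stopped with a given law when the corresponding potentials are ordered, and we prove the version we need directly. With the signature, the ordering reduces to two inequalities of the form (1.1) (Theorem 3.4). Without it, the duality between call functions and the average value at risk used in [6] reduces the ordering to two monotonicity conditions and one bound for each pair of extrema (Theorem 3.5). This is the main result. An example shows that the last bound does not follow from the one-sided conditions.

In Section 4 we turn to optimal properties. We obtain a two-sided counterpart of the concave order optimality in [6], and we construct explicit solutions of the associated Skorokhod embedding problem. Our criterion also covers martingales which jump within their current range. We do not treat martingales whose running extrema jump.

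## 2. Two-sided Azéma–Yor processes

All filtrations satisfy the usual conditions. The initial value of a local martingale need not be integrable. We call the process *convergent* if it has a finite limit $X_\infty$ almost surely. Let
$$E=\{(i,s,x): i\le x\le s\},\qquad D=\{(a,b):a<b\},\qquad \Gamma_{a,b}=\{(i,s,x)\in E: a<i,\ s<b\}.$$
States with $i=s$ are called *diagonal*. A law on $\mathbb R$ is identified with a law on the diagonal.

For a continuous adapted process $X$ and $\mathcal F_0$-measurable variables $I_0\le X_0\le S_0$, put
$$I_t=I_0\wedge\inf_{r\le t}X_r,\qquad S_t=S_0\vee\sup_{r\le t}X_r,\qquad Z_t=(I_t,S_t,X_t).$$
The *signature* $\sigma_t$ is $0$ if $I_t=S_t$. Otherwise it is $+$ or $-$ according as the last visit of $X$ to $\{I_t,S_t\}$ during $[0,t]$ was to $S_t$ or to $I_t$. If there was no such visit, it keeps its initial value. The process $\hat Z=(Z,\sigma)$ lives in the set $\hat E$ consisting of:

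- the diagonal states, with sign $0$;
- the states $(i,s,x,+)$ with $i<x\le s$;
- the states $(i,s,x,-)$ with $i\le x<s$.

For a measure $\eta$ on $\hat E$, we write $\eta_\pm$ for its restrictions to the two signs.

Let $\nu$ be a law on $\mathbb R$. A law $\mu$ on $E$ is *attainable from $\nu$* if $Z_\infty\sim\mu$ for some convergent continuous local martingale with $I_0=S_0=X_0\sim\nu$. For laws on $\hat E$ we use $\hat Z_\infty$ instead. By the Dambis–Dubins–Schwarz theorem [13, Chapter V], this is equivalent to $Z_T\sim\mu$, respectively $\hat Z_T\sim\mu$, for a Brownian motion started from $\nu$ and a finite stopping time $T$ of its filtration. The filtration may be larger than the natural one.

### 2.1. Definition and properties

The Azéma–Yor identity [2, 6] states that, for $H'=h$,
$$H(S_t)-h(S_t)(S_t-X_t)=H(S_0)-h(S_0)(S_0-X_0)+\int_0^t h(S_r)\,dX_r .$$
It holds because the term containing $X$ vanishes whenever the maximum moves. With two extrema we use functions which vanish at both ends of the range.

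**Definition 2.1.** Let $\Psi\in C^2(\mathbb R^3)$. Assume that $\Psi(a,b,x)=0$ when $x\in\{a,b\}$, and also when $(a,b)$ lies outside some compact subset of $D$. For a continuous semimartingale $X$, the *upper Azéma–Yor process* associated with $\Psi$ is
$$M^\Psi_t=\mathbf 1_{\{\sigma_t=+\}}\Psi(Z_t)+\int_0^t\Psi_x(Z_r)\,dS_r-\frac12\int_0^t\mathbf 1_{\{\sigma_r=+\}}\Psi_{xx}(Z_r)\,d\langle X\rangle_r .$$
The lower process is defined in the same way, with $-$ and $I$ in place of $+$ and $S$.

**Proposition 2.2.** *We have*
$$M^\Psi_t=M^\Psi_0+\int_0^t\mathbf 1_{\{\sigma_r=+\}}\Psi_x(Z_r)\,dX_r,$$
*and likewise for the lower process.*

*Proof.* Differentiating $\Psi(a,b,b)=0$ gives $\Psi_b=-\Psi_x$ at $x=b$. Similarly $\Psi_a=-\Psi_x$ at $x=a$. The measures $dS$ and $dI$ are carried by $\{X=S\}$ and $\{X=I\}$. Hence Itô's formula for $Y=\Psi(Z)$ reads
$$dY=\Psi_x(Z)\,(dX-dS-dI)+\tfrac12\Psi_{xx}(Z)\,d\langle X\rangle .$$
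For some $\varepsilon>0$, the process $Y$ vanishes until $S-I$ reaches $\varepsilon$. From then on, $X$ crosses the whole range between successive changes of $\sigma$. So there are finitely many changes in each bounded time interval, and each occurs at a zero of $Y$. It follows that $d(\mathbf 1_{\{\sigma=+\}}Y)=\mathbf 1_{\{\sigma=+\}}dY$. Finally, off the diagonal $dS$ is carried by $\{\sigma=+\}$ and $dI$ by $\{\sigma=-\}$. ∎

### 2.2. Exit probabilities and the Green kernel

Now let $X-X_0$ be a Brownian motion. Then $Z$ and $\hat Z$ are strong Markov processes, since their future is a fixed function of the present state and the future increments. We write $\mathbb E_\eta$ when the initial state has law $\eta$, and we let
$$Uf(z)=\mathbb E_z\int_0^\infty f(Z_t)\,dt$$
be the Green kernel. The same letter is used for $\hat Z$. Put
$$G_{a,b}(x,k)=\frac{(x\wedge k-a)(b-x\vee k)}{b-a}=\frac{(x-a)(b-k)}{b-a}-(x-k)^+ \tag{2.1}$$
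for $x,k\in[a,b]$, and $G_{a,b}=0$ otherwise.

The process $Z$ never returns to $\Gamma_{a,b}$ after leaving it. The classical Green function of an interval therefore gives
$$\eta U\big(\Gamma_{a,b}\cap\{x\in dk\}\big)=2\,dk\int_{\Gamma_{a,b}}G_{a,b}(x,k)\,d\eta . \tag{2.2}$$
In particular $U\mathbf 1_{\Gamma_{a,b}}\le (b-a)^2/4$. Differences of potentials are understood on the sets $\Gamma_{a,b}$, which exhaust $E$.

For $(a,b)\in D$, define
$$\phi^\eta_+(a,b)=\int_{\Gamma_{a,b}}\frac{x-a}{b-a}\,d\eta,\qquad \phi^\eta_-(a,b)=\int_{\Gamma_{a,b}}\frac{b-x}{b-a}\,d\eta . \tag{2.3}$$
These are the probabilities of starting in $\Gamma_{a,b}$ and leaving it through $b$, respectively through $a$. We also define two measures on $D$ by
$$F^\eta_+(v)=\mathbb E_\eta\int_0^\infty v(I_t,S_t)\,dS_t,\qquad F^\eta_-(v)=\mathbb E_\eta\int_0^\infty v(I_t,S_t)\,d(-I_t).$$
By a *rectangle* we mean a set $R=(a_1,a_2]\times[b_1,b_2)$ with $a_1<a_2<b_1<b_2$.

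**Proposition 2.3.** (a) *The measures $F^\eta_\pm$ are Radon measures on $D$, and for every rectangle $R$*
$$F^\eta_+(R)=\int_{b_1}^{b_2}\big(\phi^\eta_+(a_1,b)-\phi^\eta_+(a_2,b)\big)db,\qquad F^\eta_-(R)=\int_{a_1}^{a_2}\big(\phi^\eta_-(a,b_2)-\phi^\eta_-(a,b_1)\big)da . \tag{2.4}$$

(b) *For a law $\eta$ on $\hat E$, the measure $\eta U$ is carried by $\{i<x<s\}$, and there*
$$(\eta U)_+(da,db,dk)=2\,dk\Big[\frac{k-a}{b-a}F^\eta_+(da,db)+\int_xG_{a,b}(x,k)\,\eta_+(da,db,dx)\Big],$$
$$(\eta U)_-(da,db,dk)=2\,dk\Big[\frac{b-k}{b-a}F^\eta_-(da,db)+\int_xG_{a,b}(x,k)\,\eta_-(da,db,dx)\Big].$$

*Proof.* We treat the sign $+$. The other sign follows by reflection.

(a) Let $\tau_b$ be the hitting time of $b$. Then
$$\int_0^\infty v(I_t,S_t)\,dS_t=\int_{S_0}^\infty v(I_{\tau_b},b)\,db .$$
Since $\mathbb P_\eta(S_0<b,\ I_{\tau_b}>a)=\phi^\eta_+(a,b)$, formula (2.4) follows.

(b) The diagonal is left at once, so $\eta U$ does not charge it. Take $v\in C_c^\infty(D)$, $\psi\in C^\infty(\mathbb R)$ and $\Theta''=\psi$. Set
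$$\Psi(a,b,x)=2v(a,b)\Big[\frac{b-x}{b-a}\Theta(a)+\frac{x-a}{b-a}\Theta(b)-\Theta(x)\Big].$$
This function satisfies the assumptions of Definition 2.1, and $\Psi_{xx}=-2v\psi$. Moreover, for $a\le x\le b$,
$$\Psi(a,b,x)=2v(a,b)\int_a^bG_{a,b}(x,k)\psi(k)\,dk,\qquad \Psi_x(a,b,b)=-2v(a,b)\int_a^b\frac{k-a}{b-a}\psi(k)\,dk .$$
Choose $a_0,b_0$ such that $v$ is supported in $\{a_0<a<b<b_0\}$. Let $\tau$ be the exit time of $Z$ from $\Gamma_{a_0,b_0}$. Then $\mathbb E_\eta\tau<\infty$, and $v(I,S)$ vanishes from time $\tau$ on. By Proposition 2.2, $\mathbb E_\eta M^\Psi_\tau=\mathbb E_\eta M^\Psi_0$. This is the stated formula tested against $v(a,b)\psi(k)$. Such products determine a Radon measure on $D\times\mathbb R$. ∎

## 3. The joint law of the extrema and the terminal value

### 3.1. Stopping and ordered potentials

We first show that a law can be reached by stopping exactly when the potentials are ordered. For transient Markov processes this principle is due to Rost [15]. Our proof treats $Z$ and the discontinuous process $\hat Z$ together. It combines killing by an additive functional, in the spirit of Bertoin and Le Jan [4], with the compactness of randomized stopping times of Baxter and Chacon [3].

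**Lemma 3.1.** *Let $\nu,\mu$ be laws on $E$. Assume that $u=\nu U-\mu U\ge0$ and that $\mu=\kappa u$ for a Borel function $\kappa\ge0$. Start the Brownian motion from $\nu$, take an independent standard exponential variable $\mathbf e$, and set*
$$T=\inf\Big\{t:\int_0^t\kappa(Z_r)\,dr>\mathbf e\Big\}. \tag{3.1}$$
*Then $T<\infty$ and $Z_T\sim\mu$. If $\kappa$ is bounded, the same holds for $\hat Z$ and laws on $\hat E$.*

*Proof.* For a bounded Borel function $\alpha\ge0$, put
$$K_t=\int_0^t\alpha(Z_r)\,dr,\qquad U^\alpha f(z)=\mathbb E_z\int_0^\infty e^{-K_t}f(Z_t)\,dt .$$
We have $1-e^{-K_t}=\int_0^t\alpha(Z_r)e^{-(K_t-K_r)}dr$. The Markov property thus gives
$$Uf=U^\alpha f+U(\alpha U^\alpha f).$$
Let $f\ge0$ be bounded and vanish outside some $\Gamma_{a,b}$. Then all three terms are bounded and vanish outside $\Gamma_{a,b}$. Take $\alpha=\kappa\wedge n$ and integrate against $\nu-\mu$:
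$$u(f)=\nu U^\alpha f-(\mu-\alpha u)U^\alpha f\le\nu U^\alpha f .$$
Define $T_n$ by (3.1) with $\kappa\wedge n$ in place of $\kappa$. The law of $Z_{T_n}$ on $\{T_n<\infty\}$ is $\alpha\cdot\nu U^\alpha$. It therefore dominates $(\kappa\wedge n)u$, which increases to the probability measure $\mu$.

If $\kappa$ is bounded, this proves the claim for large $n$, and the argument applies unchanged to $\hat Z$. In general, $\mathbb P(T_n<\infty)\to1$ and the laws of $Z_{T_n}$ converge to $\mu$ in total variation. Since $T_n\downarrow T$ and $Z$ is continuous, we get $T<\infty$ and $Z_T\sim\mu$. ∎

For two laws $\nu,\mu$ on $E$, we write
$$\Lambda_k(a,b)=\int_{\Gamma_{a,b}}G_{a,b}(x,k)\,d(\nu-\mu),$$
with $\Lambda_k(a,b)=0$ for $a\ge b$.

**Proposition 3.2.** *For laws $\nu,\mu$ on $E$, the following are equivalent.*

(a) *There are a Brownian motion with $Z_0\sim\nu$ and a finite stopping time $T$ with $Z_T\sim\mu$.*

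(b) $u:=\nu U-\mu U\ge0$.

(c) *For all real $k$, all $a_1<a_2$ and all $b_1<b_2$,*
$$\Lambda_k(a_1,b_2)-\Lambda_k(a_2,b_2)-\Lambda_k(a_1,b_1)+\Lambda_k(a_2,b_1)\ge0 . \tag{3.2}$$

*In (a), $T$ may be chosen as a stopping time of the filtration generated by $Z_0$, $X$ and one independent uniform variable. If $\nu$ is diagonal, (a) and (b) are also equivalent for $\hat Z$ and laws $\mu$ on $\hat E$.*

**Remark 3.3.** Under (a), the strong Markov property gives
$$u(f)=\mathbb E\int_0^Tf(Z_t)\,dt . \tag{3.3}$$
So the occupation measure depends only on $\nu$ and $\mu$.

*Proof of Proposition 3.2.* Formula (3.3) shows that (a) implies (b).

By (2.2), the $u$-measure of the box $\{a_1<i\le a_2,\ b_1\le s<b_2,\ k_1<x\le k_2\}$ is twice the integral of the left side of (3.2) over $k\in(k_1,k_2]$. These boxes form a semiring generating the Borel sets, and the integrand is continuous in $k$. Hence (b) and (c) are equivalent.

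Now assume (b). Let $\mu_n$ be the law, at an independent exponential time of mean $1/n$, of the process started from $\mu$. Then $\mu_nU=\mu U-\mu_n/n$, and so
$$\nu U-\mu_nU=u+\mu_n/n\ge\mu_n/n .$$
Thus $\mu_n$ has a density bounded by $n$ with respect to $\nu U-\mu_nU$. Lemma 3.1 provides stopping times $T_n$ with $Z_{T_n}\sim\mu_n$. Moreover $\mu_n\to\mu$ weakly on $E$.

For $t,r>0$ we have
$$\mathbb P(T_n>t)\le\mu_n(s-i\ge r)+\mathbb P\Big(\sup_{[0,t]}X-\inf_{[0,t]}X<r\Big).$$
Hence $(T_n)$ is tight. Along a subsequence, $(Z_0,X,T_n)$ converges in law in $E\times C(\mathbb R_+)\times\mathbb R_+$ to some $(Z_0,X,T)$.

For each $t$, the increments of $X$ after $t$ are independent of $(Z_0,X_{\cdot\wedge t},T_n\wedge t)$. This independence passes to the limit. So $X-X_0$ is a Brownian motion in the usual augmentation of the filtration generated by $(Z_0,X_{\cdot\wedge t},T\wedge t)$, and $T$ is a stopping time of that filtration. Since $Z_T$ is a continuous function of $(Z_0,X,T)$, its law is $\mu$. This proves (a).

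By the same independence, $A_t=\mathbb P(T\le t\mid Z_0,X)$ depends only on $(Z_0,X_{\cdot\wedge t})$. Take a right-continuous version of $A$ and an independent uniform variable $V$. Replacing $T$ by $\inf\{t:A_t\ge V\}$ does not change the law of $(Z_0,X,T)$. This gives the stated form of $T$.

It remains to treat $\hat Z$ when $\nu$ is diagonal. We repeat the construction and carry along the sign $\sigma_{T_n}$, whose limit we call $\epsilon$. A process started off the diagonal keeps its sign for a positive time. Hence, off the diagonal, the law of $(Z_T,\epsilon)$ agrees with $\mu$. In particular $X_T>I_T$ almost surely on
$$\Omega_+=\{\epsilon=+,\ I_T<S_T\}.$$
We claim that $\sigma_T=+$ almost surely on $\Omega_+$.

On $\{\sigma_{T_n}=+\}$ there are times $r_1\le r_2\le T_n$ with $X_{r_1}=I_{T_n}$ and $X_{r_2}=S_{T_n}$. This is a closed condition on the pair formed by the path and the time. So on $\Omega_+$ there are times $r_1<r_2\le T$ with $X_{r_1}=I_T$ and $X_{r_2}=S_T$.

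If $\sigma_T=-$, there is also $r_3\in(r_2,T]$ with $X_{r_3}=I_T$. Since $X_T>I_T$, we have $r_3<T$. For a rational $q\in(r_3,T)$, the Brownian path then attains its minimum over $[0,q]$ twice. This event has probability zero, which proves the claim. The sign $-$ is symmetric. ∎

### 3.2. Laws with a prescribed signature

From now on $\nu$ is a law on $\mathbb R$. Given a law $\mu$ on $E$ or $\hat E$, we put
$$\phi_\pm=\phi^\nu_\pm-\phi^\mu_\pm,\qquad F_\pm=F^\nu_\pm-F^\mu_\pm .$$
These objects are computed from $\nu$ and $\mu$ by (2.3) and (2.4), with no reference to a process. For example, if $\nu=\delta_0$ and $a<0<b$, then
$$\phi_+(a,b)=\frac1{b-a}\Big(-a-\int_{\Gamma_{a,b}}(x-a)\,d\mu\Big).$$
If a martingale attains $\mu$, then $\phi_+(a,b)$ is the probability that it starts in $(a,b)$ and leaves this interval at $b$.

The next result is the continuous counterpart of the theorem of Duembgen and Rogers [10].

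**Theorem 3.4.** *A law $\mu$ on $\hat E$ is attainable from $\nu$ if and only if, for every rectangle $R=(a_1,a_2]\times[b_1,b_2)$,*
$$\int_{\{(i,s)\in R\}}(s-x)\,d\mu_+\le\int_{b_1}^{b_2}\big(\phi_+(a_1,b)-\phi_+(a_2,b)\big)\,db,$$
$$\int_{\{(i,s)\in R\}}(x-i)\,d\mu_-\le\int_{a_1}^{a_2}\big(\phi_-(a,b_2)-\phi_-(a,b_1)\big)\,da .$$

*Proof.* By Proposition 3.2, attainability means that $u_+\ge0$ and $u_-\ge0$. Since $\nu_\pm=0$, Proposition 2.3 gives
$$u_+(da,db,dk)=2\,dk\Big[\frac{k-a}{b-a}F_+(da,db)-\int_xG_{a,b}(x,k)\,\mu_+(da,db,dx)\Big].$$
By (2.4), the first family of inequalities in the theorem says that
$$\int_x(b-x)\,\mu_+(da,db,dx)\le F_+(da,db)\qquad\text{on }D. \tag{3.4}$$
Since $G_{a,b}(x,k)\le(k-a)(b-x)/(b-a)$, condition (3.4) implies $u_+\ge0$.

Conversely, suppose $u_+\ge0$. Take a nonnegative $v\in C_c(D)$ and a small $\delta>0$. Integrate against $u_+$ the function
$$\frac1{2\delta}\,v(a,b)\,\frac{b-a}{k-a}\,\mathbf 1_{\{a<k<a+\delta\}},$$
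which is integrable for both potentials by Proposition 2.3. We obtain
$$F_+(v)\ge\int v(a,b)\,\frac1\delta\int_a^{a+\delta}\frac{b-a}{k-a}G_{a,b}(x,k)\,dk\ \mu_+(da,db,dx).$$
The inner average is at most $b-a$. It tends to $b-x$ as $\delta\to0$, because $x>a$ under $\mu_+$. Dominated convergence gives (3.4). The sign $-$ is symmetric. ∎

### 3.3. Removing the signature: the average value at risk

Let $m$ be a law on a bounded interval, with tail quantile function $\bar q$. Its call function and its average value at risk are
$$C_m(k)=\int(x-k)^+\,m(dx),\qquad \operatorname{AVaR}_m(\lambda)=\frac1\lambda\int_0^\lambda\bar q(t)\,dt .$$
We use the duality formula [6, Section 4.3]
$$\lambda\operatorname{AVaR}_m(\lambda)=\min_{k}\big(C_m(k)+\lambda k\big),\qquad 0<\lambda<1, \tag{3.5}$$
in which the minimum is attained at $k=\bar q(\lambda)$.

Given a law $\mu$ on $E$, we disintegrate its off-diagonal part as $\rho(da,db)\,m_{a,b}(dx)$. We denote by $\xi(a,b)$ the mean of $m_{a,b}$. Let $f_\pm$ be the densities of the parts of $F_\pm$ which are absolutely continuous with respect to $\rho$, and put
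$$\lambda(a,b)=\frac{\xi(a,b)-a+f_+(a,b)-f_-(a,b)}{b-a}. \tag{3.6}$$
We often omit the argument $(a,b)$.

**Theorem 3.5.** *Let $\nu$ be a law on $\mathbb R$ and $\mu$ a law on $E$. There is a convergent continuous local martingale with $X_0\sim\nu$ and $(I_\infty,S_\infty,X_\infty)\sim\mu$ if and only if both of the following hold.*

(i) *On $D$, $\phi_+(a,b)$ is nonincreasing in $a$, and $\phi_-(a,b)$ is nondecreasing in $b$.*

(ii) *For $\rho$-almost every $(a,b)$ with $0<\lambda<1$,*
$$\operatorname{AVaR}_{m_{a,b}}(\lambda)\ \ge\ b-\frac{f_+}{\lambda}. \tag{3.7}$$

*Such a process is a uniformly integrable martingale if and only if*
$$\int|x|\,d\nu<\infty,\qquad\int|x|\,d\mu<\infty,\qquad\lim_{r\to\infty}r\,\mu(|i|\vee|s|\ge r)=0 . \tag{3.8}$$

**Remark 3.6.** Conditions (i) and (ii) together are equivalent to the inequalities (3.2), which involve no disintegration. The criterion (3.8) for uniform integrability is classical; see Azéma, Gundy and Yor [1]. We recall its short proof below.

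*Proof of Theorem 3.5.* Assign an admissible sign to each state, and add the two formulas of Proposition 2.3(b). This gives, for $a<k<b$,
$$u(da,db,dk)=2\,dk\Big[\frac{(k-a)F_+(da,db)+(b-k)F_-(da,db)}{b-a}-\rho(da,db)\int G_{a,b}(x,k)\,m_{a,b}(dx)\Big]. \tag{3.9}$$
By Proposition 3.2, we have to decide when this measure is nonnegative.

Let $\pi=\rho+|F_+|+|F_-|$. The density of $u$ with respect to $\pi\otimes dk$ is continuous in $k$. So $u\ge0$ if and only if, for $\pi$-almost every $(a,b)$, this density is nonnegative for all $k\in[a,b]$. At $k=a$ and $k=b$ the function $G_{a,b}$ vanishes. Hence $F_+\ge0$ and $F_-\ge0$ are necessary. By (2.4), these two inequalities are equivalent to (i), since $\phi_\pm$ are left-continuous in $b$ and right-continuous in $a$.

Now assume (i). The parts of $F_\pm$ singular to $\rho$ then contribute a nonnegative measure to (3.9). By (2.1) and (3.6), the rest of $u$ has density
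$$2\big[C_{m_{a,b}}(k)-\lambda(b-k)+f_+\big] \tag{3.10}$$
with respect to $\rho\otimes dk$. Thus $u\ge0$ if and only if, for $\rho$-almost every $(a,b)$,
$$C_{m_{a,b}}(k)\ge\lambda(b-k)-f_+\qquad\text{for all }k\in[a,b]. \tag{3.11}$$
There are three cases.

- If $\lambda\le0$, the right side of (3.11) is nonpositive, so (3.11) holds.
- If $\lambda\ge1$, the right side equals $\xi-a-f_--\lambda(k-a)$. This is at most $\xi-k$, so (3.11) holds by Jensen's inequality.
- If $0<\lambda<1$, formula (3.5) shows that (3.11) is exactly (3.7).

This proves the characterization.

For the last assertion, let $X^*=\sup_t|X_t|$. If $X$ is a uniformly integrable martingale, Doob's inequality gives
$$r\,\mathbb P(X^*\ge r)\le\mathbb E[|X_\infty|;X^*\ge r]\longrightarrow0 .$$
Conversely, assume (3.8) and let $\theta_r=\inf\{t:|X_t|\ge r\}$. The process stopped at $\theta_r$ is dominated by $r\vee|X_0|$, so it is a uniformly integrable martingale. Moreover,
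$$\mathbb E|X_{\theta_r}-X_\infty|\le\mathbb E\big[|X_0|+r+|X_\infty|;\ X^*\ge r\big]\longrightarrow0 .$$
Letting $r\to\infty$ in $X_{t\wedge\theta_r}=\mathbb E[X_{\theta_r}\mid\mathcal F_t]$ gives $X_t=\mathbb E[X_\infty\mid\mathcal F_t]$. ∎

#### An illustrative example

Start a Brownian motion at zero. Stop it when its range reaches an independent level $L$ with $\mathbb P(L>r)=r^{-c}$ for $r\ge1$, where $c>1$. Write $r=b-a$.

On $\{a<0<b\}$, the measures $F^{\delta_0}_+$ and $F^{\delta_0}_-$ have Lebesgue densities $b/r^2$ and $-a/r^2$. By the strong Markov property, $F_\pm$ are obtained from them by multiplying by $\mathbb P(L>r)$. The process stops at one of its extrema, and
$$\mu(da,db,dx)=c\,r^{-c-1}\Big(\frac b{r^2}\,\delta_b(dx)+\frac{-a}{r^2}\,\delta_a(dx)\Big)da\,db,\qquad a<0<b,\ r>1 .$$
With $\theta=b/r$, we find
$$\xi=a+b,\qquad f_+=\frac bc,\qquad f_-=-\frac ac,\qquad\lambda=\theta+\frac{2\theta-1}c .$$

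Can a continuous martingale have the same law of $(I_\infty,S_\infty)$ and end exactly at $I_\infty+S_\infty$? Replacing $m_{a,b}$ by $\delta_\xi$ changes neither $\phi_\pm$ nor $\lambda$. Condition (3.7) becomes $\lambda(-a)\le b/c$, that is,
$$(c+2)\,\theta(1-\theta)\le1 .$$
If $c\le2$ this always holds. If $c>2$ it fails near $\theta=1/2$, where $0<\lambda<1$. So the answer is yes exactly when $c\le2$, and the martingale is then uniformly integrable.

For $c>2$, the proposed law still satisfies (i). It also satisfies (1.1) and the analogue of (1.1) for the minimum, because the conditional means given each extremum are unchanged. Thus (ii) is a genuinely two-sided condition.

### 3.4. Several maturities and jumps within the range

Proposition 3.2 allows any initial state, so it can be iterated.

**Corollary 3.7.** *Let $0=t_0<t_1<\dots<t_n$. Let $\mu_0,\dots,\mu_n$ be laws on $E$, with $\mu_0$ diagonal. There is a continuous local martingale with $Z_{t_j}\sim\mu_j$ for all $j$ if and only if each pair $(\mu_{j-1},\mu_j)$ satisfies (3.2). It is a martingale on $[0,t_n]$ if and only if $(\mu_0,\mu_n)$ satisfies (3.8).*

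*Proof.* For necessity, write $X$ as a time-changed Brownian motion. Then apply Proposition 3.2 between the times $\langle X\rangle_{t_{j-1}}$ and $\langle X\rangle_{t_j}$.

For sufficiency, take a Brownian motion $W$ started from $\mu_0$ and $n$ independent uniform variables. Apply the stopping rules of Proposition 3.2 one after another. This yields finite stopping times $0=T_0\le\dots\le T_n$ at which the state has the laws $\mu_0,\dots,\mu_n$. Put
$$X_t=W_{T_j\wedge(T_{j-1}+(t-t_{j-1})/(t_j-t))},\qquad t_{j-1}\le t<t_j,$$
and $X_t=W_{T_n}$ for $t\ge t_n$. This time change is continuous, so $X$ has the required properties. The last assertion follows from Theorem 3.5. ∎

**Remark 3.8.** No new laws on $E$ appear if $X$ is only a convergent càdlàg local martingale with $I$ and $S$ continuous. This is the two-sided form of the max-continuity assumed in [6].

To see this, work on $\{a<X_0<b\}$ and let $\tau$ be the exit time of $Z$ from $\Gamma_{a,b}$. This time is predictable, and $X_{\tau-}\in\{a,b\}$ when it is finite. The jump at $\tau$ points into $[a,b]$ and has conditional mean zero given $\mathcal F_{\tau-}$, so it vanishes. Let $K$ be the increasing process in the Tanaka–Meyer decomposition of $(X-k)^+$. Optional stopping and (2.1) give
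$$\Lambda_k(a,b)=\mathbb E\int_0^\infty\mathbf 1_{\Gamma_{a,b}}(Z_t)\,dK_t ,$$
and (3.2) follows.

If the extrema may jump, new laws do appear. A single step of size $\pm1$ is an example.

## 4. On optimal properties and explicit embeddings

### 4.1. Optimality in the convex order

The functions $\phi_\pm$ depend on $\mu$ only through the law of $(i,s)$ and the conditional mean $\xi$. Conversely, they determine these two objects, because
$$\phi^\mu_++\phi^\mu_-=\mu(\Gamma_{a,b}),\qquad b\,\phi^\mu_++a\,\phi^\mu_-=\int_{\Gamma_{a,b}}x\,d\mu .$$
We now fix the exit probabilities and ask how concentrated the terminal value can be.

Assume condition (i) of Theorem 3.5. When $0<\lambda<1$, put
$$\gamma_+=b-\frac{f_+}\lambda,\qquad\gamma_-=a+\frac{f_-}{1-\lambda}.$$
By (3.6), $\lambda\gamma_++(1-\lambda)\gamma_-=\xi$. Define
$$m^*_{a,b}=\begin{cases}\lambda\,\delta_{\gamma_+}+(1-\lambda)\,\delta_{\gamma_-},&\text{if }0<\lambda<1\text{ and }\gamma_+>\xi,\\ \delta_\xi,&\text{otherwise.}\end{cases}$$
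In the first case $a\le\gamma_-<\xi<\gamma_+\le b$. So $m^*_{a,b}$ is always a law on $[a,b]$ with mean $\xi$.

**Theorem 4.1.** *Let $\mu$ satisfy (i). Let $\mathcal M$ be the set of laws on $E$ with the same functions $\phi_\pm$ as $\mu$.*

(a) *A law $\mu'\in\mathcal M$ is attainable from $\nu$ if and only if its conditional laws $m'_{a,b}$ dominate $m^*_{a,b}$ in the convex order, for $\rho$-almost every $(a,b)$.*

(b) *The law $\mu^*\in\mathcal M$ with conditional laws $m^*_{a,b}$ is attainable. For every attainable $\mu'\in\mathcal M$,*
$$\int\Phi\,d\mu'\le\int\Phi\,d\mu^*$$
*whenever $\Phi$ is Borel, bounded above, and continuous and concave in $x$. If $\mu'$ satisfies (3.8), so does $\mu^*$.*

(c) *The unique law in $\mathcal M$ under which $x\in\{i,s\}$ is attainable.*

*Proof.* All laws in $\mathcal M$ share $\rho$, $\xi$, $f_\pm$ and $\lambda$. For $k\in[a,b]$,
$$C_{m^*_{a,b}}(k)=\max\big\{0,\ \xi-k,\ \lambda(b-k)-f_+\big\}. \tag{4.1}$$
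In the two-point case this is a direct computation, since the third term equals $\lambda(\gamma_+-k)$. In the other cases the third term is at most $(\xi-k)^+$. For $\lambda\notin(0,1)$ this was shown after (3.11), and for $\gamma_+\le\xi$ it is clear.

The call function of any law with mean $\xi$ dominates the first two terms in (4.1). Hence (3.11) for $m'_{a,b}$ is equivalent to $C_{m'_{a,b}}\ge C_{m^*_{a,b}}$. This is the convex order, which proves (a).

Part (b) follows from (a) by conditioning on $(i,s)$. For (3.8), use also the convexity of $|x|$. For (c), the law on $\{a,b\}$ with mean $\xi$ dominates every law on $[a,b]$ with that mean. ∎

The joint law of the two extrema alone, discussed in [7, Appendix B], is therefore described as follows.

**Corollary 4.2.** *A law $\bar\rho$ on $\{a\le b\}$ is the law of $(I_\infty,S_\infty)$ for a convergent continuous local martingale with $X_0\sim\nu$ if and only if there is a Borel function $\xi(a,b)\in[a,b]$ such that the image of $\bar\rho$ under $(a,b)\mapsto(a,b,\xi(a,b))$ satisfies (i). The martingale can then be chosen to end at one of its extrema.*

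*Proof.* For necessity, take $\xi$ to be the conditional mean of $X_\infty$ given the extrema. Sufficiency is Theorem 4.1(c). ∎

#### An illustrative example (continued from Section 3.3)

For $c\le2$ we have $m^*_{a,b}=\delta_{a+b}$ everywhere. For $c>2$, on the set where $(c+2)\theta(1-\theta)>1$, the optimal terminal value takes the two values
$$\gamma_+=b-\frac{b}{(c+2)\theta-1},\qquad\gamma_-=a-\frac{a}{(c+2)(1-\theta)-1}.$$

### 4.2. The Skorokhod embedding problem revisited

The proof of Proposition 3.2 approximates every attainable law by explicit stopping rules. In two cases we obtain an exact rule.

**Proposition 4.3.** *Let $\mu$ be attainable from $\nu$, and let $X$ be a Brownian motion started from $\nu$.*

(a) *Suppose that $\mu$ has a Lebesgue density $p(a,b,x)$. Then $F_\pm$ have Lebesgue densities $p_\pm$. Put*
$$\ell(a,b,k)=2\,\frac{(k-a)\,p_+(a,b)+(b-k)\,p_-(a,b)}{b-a}-2\int_a^bG_{a,b}(x,k)\,p(a,b,x)\,dx .$$
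*The rule (3.1) with $\kappa=(p/\ell)\mathbf 1_{\{\ell>0\}}$ gives $Z_T\sim\mu$.*

(b) *Suppose that $\mu$ does not charge the diagonal and that, $\rho$-almost everywhere, $m_{a,b}=m^*_{a,b}$ has two atoms $a<\gamma_-<\gamma_+<b$. Choose a Borel set $B\subset D$ of full $\rho$-measure on which this holds, and which is null for the parts of $F_\pm$ singular to $\rho$. Then every finite stopping time with $Z_T\sim\mu$ is almost surely equal to*
$$T^*=\inf\big\{t:\ (I_t,S_t)\in B,\ \ \gamma_-(I_t,S_t)\le X_t\le\gamma_+(I_t,S_t)\big\}.$$
*In particular $Z_{T^*}\sim\mu$.*

**Remark 4.4.** The time $T^*$ is a two-sided Azéma–Yor stopping time. It stops the process when the drawdown from the maximum, or the rise from the minimum, reaches a level determined by the current extrema. The rule of Dubins, Gilat and Meilijson [9] has this shape, with $\gamma_+=b-d$ and $\gamma_-=a+d$ for a constant $d$.

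*Proof of Proposition 4.3.* (a) Since $\nu$ is diagonal, $\phi^\nu_+$ is locally absolutely continuous in $a$, and $\phi^\nu_-$ in $b$. By (2.4), the measures $F^\nu_\pm$ are absolutely continuous. So are $F_\pm$, because $0\le F_\pm\le F^\nu_\pm$.

By (3.9), $u$ has Lebesgue density $\ell$. For almost every $(a,b)$, the function $\ell(a,b,\cdot)$ is nonnegative and has an absolutely continuous derivative, with $\ell_{kk}=2p$. Its derivative vanishes at its interior zeros. Hence its second derivative vanishes almost everywhere on its zero set. Thus $p=0$ almost everywhere on $\{\ell=0\}$. This means $\mu=\kappa u$, and Lemma 3.1 applies.

(b) Let $\mathcal B\subset E$ be the set whose hitting time defines $T^*$. Since $Z_T\in\mathcal B$, we have $T^*\le T$. The density (3.10) vanishes for $\gamma_-\le k\le\gamma_+$. By the choice of $B$, this gives $u(\mathcal B)=0$. By (3.3), the process almost surely spends no time in $\mathcal B$ before $T$.

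Suppose that $Z_t\in\mathcal B$ for some $t<T$. Then $I_t<X_t<S_t$, so $(I,S)$ is constant near $t$. It equals $(I_q,S_q)$ for some rational $q<t$. Almost surely, for all rational $q$, neither of the $\mathcal F_q$-measurable levels $\gamma_\pm(I_q,S_q)$ is the value of a local extremum of $X$ after time $q$. Therefore $X$ takes values in the open interval $(\gamma_-,\gamma_+)$ at times arbitrarily close to $t$. By continuity, $Z$ spends positive time in $\mathcal B$ before $T$, which is a contradiction. Hence $T=T^*$ almost surely.

A stopping time $T$ with $Z_T\sim\mu$ exists by assumption. Since $T^*$ is a function of the path alone, it follows that $Z_{T^*}\sim\mu$. ∎
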